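\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Liouville type theorems and counterexamples for stationary Navier--Stokes equations in slabs and pipes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is conjectured that the only bounded stationary Navier--Stokes flows between two parallel planes at rest are the Poiseuille flows. We show that the corresponding statement is false in every non-flat slab with smooth periodic straight grooves, however shallow they are. At every sufficiently large Reynolds number there is a bounded solution which varies along the grooves. The Liouville property also fails for an open set of doubly periodic slabs whose closure contains the flat one. In the opposite direction, we prove a Liouville theorem near the Poiseuille flow in every straight pipe with smooth simply connected cross section, for all but finitely many fluxes and without symmetry. The counterexamples come from a loss of monotonicity of the nonlinear Darcy law. The flat slab itself remains open.
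\end{abstract}

\section{Introduction}\label{S1}

We study the bounded solutions of
\begin{equation}\label{SNS}
-\De u+(u\cdot\nb)u+\nb p=0,\quad \div u=0\quad\text{in }\Om,\qquad u=0\quad\text{on }\pd\Om,
\end{equation}
where $\Om\subset\R^3$ is a slab or a straight pipe. Only the velocity is required to be bounded. In the flat slab $\R^2\times(0,1)$ there are the Poiseuille flows $x_3(1-x_3)(c_1,c_2,0)$, and the Liouville problem asks whether there is anything else. It is the slab version of the question of Seregin and \v Sver\'ak on bounded solutions in $\R^3$; see \cite{Tsai}.

The problem makes sense for all periodic walls. Let $\cL\subset\R^2$ be a lattice, write $x=(x',x_3)$, and identify $\R^2$ with $\R^2\times\{0\}$. A \emph{corrugated slab} is a domain
\[
\Om=\{x:\ h_-(x')<x_3<h_+(x')\}
\]
with smooth $\cL$-periodic functions $h_-<h_+$. The Liouville property is the statement
\begin{equation}\label{L}
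\text{every bounded solution of \eqref{SNS} is $\cL$-periodic.}
\end{equation}
For the flat slab, \eqref{L} says exactly that every bounded solution is a Poiseuille flow, since it can be applied to all rotations of a solution. Statements of this kind for periodic scalar elliptic equations are due to Avellaneda and Lin \cite{AL} and Moser and Struwe \cite{MS}.

The known results need decay, symmetry or smallness. In the flat slab, Carrillo, Pan, Zhang and Zhao \cite{CPZZ} proved that solutions with finite Dirichlet integral vanish. Tsai \cite{Tsai} replaced this assumption by decay along a sequence of annuli. Bang, Gui, Wang and Xie \cite{BGWX} showed that bounded axisymmetric solutions vanish and that solutions with $\norm u_\infty<\pi$ are Poiseuille flows. They state as a conjecture that all bounded solutions are Poiseuille flows. See also Li and Han \cite{LH}.

In a pipe, the Liouville problem is tied to Leray's problem, which asks for a flow through a distorted pipe converging to Poiseuille flows at the ends. For small flux it was solved by Amick \cite{Amick} and by Ladyzhenskaya and Solonnikov \cite{LS}. For large flux, even uniqueness near the Poiseuille flow has been proved only in special geometries. The planar strip was studied by Rabier \cite{Rabier}, and settled for all fluxes by Galdi, Gazzola, Korobkov, Ren and Sperone \cite{GGKRS}. Axisymmetric flows in a circular pipe were treated by Wang and Xie \cite{WX}. Recently Sha, Wang and Xie \cite{SWX} proved that bounded axisymmetric flows without backflow in a circular pipe are Poiseuille flows.

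We call a slab \emph{grooved} if $h_\pm$ depend on $x_2$ only, and we scale their period to be $1$. In a grooved slab or a pipe, let $W(x_2,x_3)$ be the bounded solution of
\[
-\De W=1\quad\text{in }\Om,\qquad W=0\quad\text{on }\pd\Om.
\]
Then $P_R=RWe_1$ is the Poiseuille flow with pressure $-Rx_1$. Our main result is the following.

\begin{theorem}[Grooved slab]\label{th1}
Let $\Om$ be a grooved slab which is not flat.

(a) For every $\e>0$ there is $R_0$ such that, for every $R\ge R_0$, \eqref{SNS} has a smooth solution $u$ with
\[
\pd_1u\not\equiv0,\qquad |u_1-RW|\le\e R,\qquad |u_2|+|u_3|\le\e\quad\text{in }\Om.
\]

(b) Property \eqref{L} with $\cL=\Z^2$ fails in $\Om$, and in every $\Z^2$-periodic corrugated slab whose walls are sufficiently close to $h_\pm$ in $C^2$.
\end{theorem}

Comments on Theorem \ref{th1}:
\begin{enumerate}
\item Nothing is assumed on the shape or the size of the grooves. One wall may be a plane, and the other may be as close to a plane in $C^m$ as we like. Thus the flat slab is the only grooved slab in which the Liouville property can hold.
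\item A proof of the conjecture in \cite{BGWX} must therefore use the exact flatness of the walls. It cannot rest only on tools which are stable under perturbations of the domain, such as energy estimates and the Bogovskii map.
\item We do not decide the flat case. The number $R_0$ given by the proof tends to infinity as the grooves flatten. We also do not determine the behavior of $u$ as $x_1\to\pm\infty$.
\end{enumerate}

Theorem \ref{th1} follows from a criterion valid in all corrugated slabs. A \emph{cell solution} is an $\cL$-periodic solution of \eqref{SNS}. For it there is a unique $G\in\R^2$, its \emph{driving force}, such that $p+G\cdot x$ is periodic. It is \emph{nondegenerate} if the linearized system
\begin{equation}\label{lin}
-\De w+(u\cdot\nb)w+(w\cdot\nb)u+\nb q=0,\quad\div w=0,\quad w|_{\pd\Om}=0
\end{equation}
has no solution with $w\ne0$ and with $w,q$ both $\cL$-periodic. The cell solutions near a nondegenerate one form an analytic family $u_G$, see Lemma \ref{cell}. With $Q=\Om/\cL$, we put
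\[
J(G)=\int_Q\big((u_G)_1,(u_G)_2\big)\,dx.
\]

\begin{theorem}[Corrugated slab]\label{th2}
Let $u_*$ be a nondegenerate cell solution with driving force $G_*$. Let $a$ be a primitive vector of $\cL$, and let $0\ne n\in\R^2$ be orthogonal to $a$. Suppose that
\[
t\mapsto n\cdot J(G_*+tn)
\]
has a strict local extremum at $t=0$. Then for every $\e>0$ there is a smooth solution of \eqref{SNS} with $\norm{u-u_*}_\infty\le\e$ which has period $a$ but is not $\cL$-periodic.
\end{theorem}

Comments on Theorem \ref{th2}:
\begin{enumerate}
\item The map $J$ is the nonlinear Darcy law of homogenization theory; compare \cite{MM}. It is monotone near $G=0$. Near an extremum as above, two different cell solutions satisfy the jump conditions of $\div J(-\nb p)=0$ across a line with normal $n$.
\item It is an idea of Conley that two equilibria which can be cancelled are accompanied by another bounded orbit. It is familiar from the theory of shock profiles \cite{Conley,Smoller}. We implement it by the Leray--Schauder degree. No assumption is needed on perturbations of $u_*$ with other periods.
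\end{enumerate}

In a pipe there is no cross flux, and we have a positive result.

\begin{theorem}[Pipe]\label{th3}
Let $\Sigma\subset\R^2$ be a smooth, bounded, simply connected domain and $\Om=\R\times\Sigma$. There is a finite set $\mathcal E\subset\R$ such that for each $R\notin\mathcal E$ there is $\e>0$ with the following properties.

(a) Every solution of \eqref{SNS} with $\norm{u-P_R}_\infty\le\e$ is a Poiseuille flow.

(b) Let $H$ be a smooth diffeomorphism of $\R^3$, equal to the identity for $|x_1|\ge1$, with $\norm{H-\mathrm{id}}_{C^2}\le\e$. Then \eqref{SNS} has a solution in $H(\Om)$ with $u-P_R\in H^1(\Om\cap\{|x_1|>1\})$.
\end{theorem}

Comments on Theorem \ref{th3}:
\begin{enumerate}
\item All sufficiently large fluxes are covered. No symmetry of $\Sigma$ or $u$ is assumed, and no decay is assumed in (a). We do not claim that $\mathcal E$ is empty or that $\e$ is uniform in $R$.
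\item Separation of variables is not available. We show instead that at high frequency the pressure solves an ordinary differential equation along the wall, \eqref{wall}. Its coefficient $3/2$ is known from formal boundary layer theory \cite{Smith,HS}. The multiplier $\Phi/W$ in Lemma \ref{OS} comes from the planar theory; compare \cite{GGKRS}.
\end{enumerate}

The mechanism behind Theorem \ref{th1} is that a flow across the grooves always reduces the flux along them, unless the slab is flat (Lemmas \ref{drag} and \ref{rigid}). The loss is proportional to $R$, while the cross flow does not depend on $R$. For large $R$ this destroys the monotonicity of $J$. We collect some tools in \S\ref{S2}. Theorems \ref{th2}, \ref{th1} and \ref{th3} are proved in \S\ref{S3}, \S\ref{S4} and \S\ref{S5}, respectively.

\section{Local estimate and cell solutions}\label{S2}

Since the pressure is unbounded, we use, as in \cite{Tsai}, the Stokes estimates which do not involve it. See \cite{ST}, \cite{Kang} and \cite[\S IV.4, \S IV.5]{Galdi}.

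\begin{lemma}\label{local}
Let $\Om$ be a corrugated slab or a pipe, and $2\le r<\infty$. If $w\in H^1_{\rm loc}(\overline\Om)$ vanishes on $\pd\Om$ and solves $-\De w+\nb q=\div F$, $\div w=0$, then
\[
\sup_{x\in\Om}\norm{\nb w}_{L^r(\Om\cap B_1(x))}\le C(\Om,r)\big(\norm w_\infty+\norm F_\infty\big).
\]
\end{lemma}

By the usual bootstrap, bounded weak solutions of \eqref{SNS} are smooth with bounded derivatives. They are real analytic in the interior.

In a corrugated slab, fix a smooth periodic function $\beta$ equal to $0$ near the lower wall and to $1$ near the upper wall. For $e\in\R^2$ the field
\begin{equation}\label{carrier}
U_e=(e\,\pd_3\beta,\ -e\cdot\nb'\beta)
\end{equation}
is periodic, solenoidal and zero near the walls. The integral of its horizontal part over $Q$ is $|\R^2/\cL|\,e$.

\begin{lemma}\label{cell}
Let $u_*$ be a nondegenerate cell solution with driving force $G_*$. For $G$ near $G_*$ there is a nondegenerate cell solution $u_G$ with driving force $G$, analytic in $G$, with $u_{G_*}=u_*$. Every cell solution $u$ with $\norm{u-u_*}_\infty$ small equals some $u_G$, and $|G-G_*|\le C\norm{u-u_*}_\infty$.
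\end{lemma}

\begin{proof}
Cell solutions are the solutions in $C(\overline Q)$ of $u=\mathcal S(G-\div(u\otimes u))$, where $\mathcal S$ is the Stokes solution operator on $Q$. The right side is a compact polynomial map, so the analytic implicit function theorem applies. Testing with $U_e$ gives
\[
|\R^2/\cL|\,G\cdot e=-\int_Q\big(u\cdot\De U_e+(u\otimes u):\nb U_e\big),
\]
which bounds $G-G_*$.
\end{proof}

\section{Corrugated slab}\label{S3}

\begin{proof}[Proof of Theorem \ref{th2}]
Complete $a$ to a basis $a,b$ of $\cL$, and scale $n$ so that $n\cdot b=1$. Let
\[
\theta=n\cdot x,\qquad M=\Om/\Z a,\qquad D=\overline M\cap\{0\le\theta\le1\}.
\]
For a solenoidal field $u$ on $M$ which vanishes on the walls, the \emph{flux} $\mathfrak m(u)=\int_Du\cdot n$ does not change if $u$ is translated by $b$. Write $u_t=u_{G_*+tn}$ and $m(t)=\mathfrak m(u_t)=n\cdot J(G_*+tn)$. We treat the case of a maximum; a minimum is handled by reversing the inequalities and the sign of $\eta$ below. As $m$ is analytic, there is $t_0>0$ with $t\,m'(t)<0$ for $0<|t|\le t_0$.

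Call a solution of \eqref{SNS} \emph{admissible} if $\norm{u-u_*}_\infty\le\e$ and both $u$ and $p+G_*\cdot x$ have period $a$. Assume for contradiction that all admissible solutions are $\cL$-periodic. The driving force of such a solution satisfies $(G-G_*)\cdot a=0$. After decreasing $\e$, Lemma \ref{cell} shows that every admissible solution is some $u_t$ with $|t|\le t_0$.

Choose $\eta>0$ so small that $m(t)=m(0)-\eta$ has two roots $t_1<0<t_2$ in $(-t_0,t_0)$, and $\norm{u_t-u_*}_\infty<\e$ on $[t_1,t_2]$. Then:
\begin{enumerate}
\item[(i)] an admissible solution with flux at least $m(0)-\eta$ has $\norm{u-u_*}_\infty<\e$;
\item[(ii)] the admissible solutions with flux $m(0)-\eta$ are $u_{t_1}$ and $u_{t_2}$;
\item[(iii)] no admissible solution has flux $m(0)+\eta$.
\end{enumerate}
Put $d=\frac12\norm{u_{t_1}-u_{t_2}}_\infty$. It is positive because the driving forces differ.

\medskip\noindent\emph{Step 1. A problem with slowly varying flux.}
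Let $M_N=M/\Z Nb$. Let $\cV_N$ be the space of solenoidal fields in $H^1_0(M_N)$ with zero flux. Take a field $U$ as in \eqref{carrier} with $\mathfrak m(U)=1$, and set
\[
\mu_s(x)=m(0)-\eta+2s\eta\sin^2(\pi\theta/N),\qquad0\le s\le1.
\]
For $u\in C(\overline M_N;\R^3)$, let $T_su$ be the unique element of $\mu_sU+\cV_N$ such that
\begin{equation}\label{T}
\int_{M_N}\nb(T_su):\nb\varphi=\int_{M_N}\big((u\otimes u):\nb\varphi+G_*\cdot\varphi\big)\qquad\text{for all }\varphi\in\cV_N.
\end{equation}
The field $w=T_su-\mu_sU$ solves a Stokes system on $M_N$ with force $\div F+G_*+cn$, where $F=\nb(\mu_sU)-u\otimes u$ and $c$ is a Lagrange multiplier. By the $W^{1,r}$ theory, $T_s$ is a compact homotopy of smooth maps on $C(\overline M_N;\R^3)$.

Suppose $N\to\infty$ and $u^N=T_{s_N}u^N$ with $\norm{u^N-u_*}_\infty\le\e$. Translate $u^N$ by $j_Nb$, with any integers $j_N$. On $\Om$ the constant force is a gradient, so Lemma \ref{local} bounds the translates in $W^{1,r}_{\rm loc}$. A subsequence converges locally uniformly on $\overline M$. Since $\nb\mu_s=O(1/N)$, the translates of $\mu_{s_N}$ converge to a constant $\mu_\infty$.

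The limit $u$ is therefore solenoidal with flux $\mu_\infty$. Every compactly supported solenoidal field on $M$ has zero flux, and can be used in \eqref{T} for large $N$. Hence $-\De u+\div(u\otimes u)-G_*$ is the gradient of a function on $M$. Thus $u$ is admissible.

\medskip\noindent\emph{Step 2. The degree is zero.}
Let
\[
\mathcal O_N=\{u\in C(\overline M_N;\R^3):\ \norm{u-u_*}_\infty<\e,\ \ \norm{u-u_{t_1}}_{C(D)}<d\}.
\]
We claim that for large $N$ no $T_s$ has a fixed point on $\pd\mathcal O_N$, and $T_1$ has none in $\overline{\mathcal O}_N$. Otherwise one of the following occurs along a sequence.

If $\norm{u^N-u_*}_\infty=\e$, translate a maximum point of $|u^N-u_*|$ into $D$. The limit contradicts (i). If $\norm{u^N-u_{t_1}}_{C(D)}=d$, take $j_N=0$. Then $\mu_\infty=m(0)-\eta$, and the limit contradicts (ii). If $s_N=1$, take $j_N=[N/2]$. Then $\mu_\infty=m(0)+\eta$, which contradicts (iii).

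It follows that $\deg(I-T_0,\mathcal O_N,0)=0$ for all large $N$. The fixed points of $T_0$ in $\mathcal O_N$ are admissible solutions with flux $m(0)-\eta$. So $u_{t_1}$ is the only one, by (ii). We reach a contradiction if $I-T_0'(u_{t_1})$ is injective for arbitrarily large $N$, because the degree is then $\pm1$.

\medskip\noindent\emph{Step 3. Choice of $N$.}
Let $\mathcal K$ be the set of $k\in\R/2\pi\Z$ for which \eqref{lin}, with $u=u_{t_1}$, has a complex solution $(w,q)$ on $M$ with
\[
w\ne0,\qquad w(x+b)=e^{ik}w(x),\qquad\mathfrak m(w)=0.
\]
It is closed, by local Stokes estimates.

If $k=0$, then $q+c\theta$ is $\cL$-periodic for some constant $c$. Nondegeneracy gives $w=c\,\pd_tu_t|_{t=t_1}$. Hence $0=\mathfrak m(w)=c\,m'(t_1)$ and $w=0$. So $0\notin\mathcal K$.

If $k\ne0$, the flux condition is automatic, and we can add a constant to $q$ so that $q(x+b)=e^{ik}q(x)$. Conjugation by $e^{ik\theta}$ turns \eqref{lin} into an entire family of Fredholm operators of index zero from $H^1_0(Q)\times L^2(Q)$ to $H^{-1}(Q)\times L^2(Q)$. They are invertible for small real $k\ne0$, since $\mathcal K$ is closed. By the analytic Fredholm theorem, $\mathcal K$ is finite.

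For every large prime $N$, therefore, no $2\pi j/N$ belongs to $\mathcal K$. Decomposing the kernel of $I-T_0'(u_{t_1})$ under translation by $b$, we see that it is trivial.
\end{proof}

\section{Grooved slab}\label{S4}

In this section $\Om$ is grooved, and
\[
S=\{(x_2,x_3):\ x_2\in\R/\Z,\ h_-(x_2)<x_3<h_+(x_2)\}
\]
is its cross section modulo the period. For small $g$, let $v_g$ be the unique small solution of the planar problem
\[
-\De v+(v\cdot\nb)v+\nb\pi=ge_2,\quad\div v=0\quad\text{in }S,\qquad v|_{\pd S}=0,
\]
and let $W_g$ solve
\begin{equation}\label{Wg}
-\De W_g+v_g\cdot\nb W_g=1\quad\text{in }S,\qquad W_g|_{\pd S}=0.
\end{equation}
Both are analytic in $g$, and $W_0=W$. For every $R\in\R$,
\begin{equation}\label{family}
u_{R,g}=(RW_g,\ v_g)
\end{equation}
solves \eqref{SNS} with driving force $(R,g)$. Per unit length in $x_1$, its Darcy law is
\begin{equation}\label{Darcy}
J(R,g)=\big(RK(g),\ f(g)\big),\qquad K(g)=\int_SW_g,\quad f(g)=\int_Sv_g\cdot e_2.
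\end{equation}
The energy identity $gf(g)=\int_S|\nb v_g|^2$ gives $f'(0)\ge0$. Also $v_g\ne0$ for $g\ne0$, since $e_2$ is not a gradient on $S$.

\begin{lemma}\label{drag}
We have $K(0)-K(g)=\int_S|\nb(W_g-W)|^2$. In particular $K(g)<K(0)$ unless $v_g\cdot\nb W\equiv0$.
\end{lemma}

\begin{proof}
Test \eqref{Wg} with $W_g$, and test $-\De W=1$ with $W_g$ and $W$. This gives $\int|\nb W_g|^2=\int\nb W\cdot\nb W_g=K(g)$ and $\int|\nb W|^2=K(0)$.
\end{proof}

The equality case characterizes the flat slab.

\begin{lemma}\label{rigid}
If $v_g\cdot\nb W\equiv0$ for some $g\ne0$, then $h_\pm$ are constant.
\end{lemma}

\begin{proof}
Write $v=v_g=\nb^\perp\psi$ and $\om=\De\psi$. Then
\begin{equation}\label{vort}
\De\om=v\cdot\nb\om,
\end{equation}
and $\psi,W$ are analytic in $S$. The function $\om$ is not constant on any open set. Otherwise it is constant in $S$, whereas the boundary condition gives $\int_S\om=0$ and $\int_S\om^2=\int_S|\nb v|^2>0$. Let $W_*=\max W$.

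\medskip\noindent\emph{Step 1. No maximum point of $W$ is isolated.}
Near an isolated maximum point there would be a topological disk $D$ bounded by a regular level curve of $W$. Near $\pd D$, $\psi$ is a function of $W$. Hence $\tilde\psi=\psi-c_0-c_1W\in H^2_0(D)$ for suitable constants. Since $v\cdot\nb\tilde\psi=0$,
\[
\int_D|\De\tilde\psi|^2=\int_D\tilde\psi\,\De\om=\int_D\tilde\psi\,v\cdot\nb\om=0.
\]
So $\om=-c_1$ in $D$, which is impossible.

The Hessian of $W$ never vanishes, as $\De W=-1$. By the analytic splitting lemma, $W_*-W=\frac12\xi_1^2+\sigma(\xi_2)$ in suitable coordinates near a maximum point, with $\sigma\ge0$ analytic. The point is not isolated, so $\sigma\equiv0$. Thus the maximum set contains a closed embedded analytic curve $\Gamma$. Near $\Gamma$ we have
\[
W=W_*-\tfrac12\phi^2,\qquad\psi=\sum_{j\ge0}\frac{b_j}{j!}\phi^j,
\]
with an analytic defining function $\phi$ of $\Gamma$ and constants $b_j$.

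\medskip\noindent\emph{Step 2. The curvature $\kappa$ of $\Gamma$ is constant.}
Let $s$ be arclength on $\Gamma$ and $r$ the signed distance to $\Gamma$. With $\ell=1-\kappa r$,
\[
\De=\ell^{-1}\pd_r(\ell\,\pd_r)+\ell^{-1}\pd_s(\ell^{-1}\pd_s).
\]
Solving $\De W=-1$ in powers of $r$, we find
\[
W_*-W=\frac{r^2}2+\frac\kappa6r^3+\frac{\kappa^2}8r^4+\Big(\frac{\kappa^3}{10}-\frac{\kappa''}{120}\Big)r^5+O(r^6).
\]
Hence
\[
\phi=r+\frac\kappa6r^2+\frac{\kappa^2}9r^3+\Big(\frac{11\kappa^3}{135}-\frac{\kappa''}{120}\Big)r^4+O(r^5).
\]
On $\Gamma$ it follows that $\om=b_2-\frac23b_1\kappa$ and $\De\om=c\kappa''+P(\kappa)$. Here $c$ is a constant and $P$ is a polynomial with constant coefficients. So \eqref{vort} on $\Gamma$ reads
\[
c\kappa''+P(\kappa)=\pm\tfrac23b_1^2\kappa'.
\]
Multiply by $\kappa'$ and integrate over $\Gamma$. If $b_1\ne0$, we get $\kappa'=0$.

Suppose $b_1=0$. Then $\om=b_2$ and $\pd_r\om=b_3$ on $\Gamma$. If $b_3=0$, uniqueness in the Cauchy problem for \eqref{vort} makes $\om$ constant. So $b_3\ne0$. Now $v=O(r)$, $\pd_s\om=O(r^2)$ and $\pd_s\psi=O(r^3)$, whence $\pd_r\De\om=0$ on $\Gamma$. We have $\De^2\phi^2=0$ and
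\begin{gather*}
\phi^3=r^3+\tfrac12\kappa r^4+\tfrac5{12}\kappa^2r^5+O(r^6),\\
\De\phi^3=6r+3\kappa r^2+\tfrac{10}3\kappa^2r^3+O(r^4),\qquad\De^2\phi^3=8\kappa^2r+O(r^2).
\end{gather*}
On $\Gamma$, moreover, $\pd_r\De^2\phi^4=c'\kappa$ for a numerical constant $c'$, and $\pd_r\De^2\phi^5=120$. Higher powers do not contribute. Thus
\[
\tfrac43b_3\kappa^2+\tfrac1{24}c'b_4\kappa+b_5=0,
\]
and again $\kappa$ is constant.

\medskip
If $\kappa\ne0$, then $\Gamma$ is a circle which bounds a disk in $S$. In this disk $W>W_*$ by the minimum principle, which is absurd. So $\Gamma$ is a closed straight line, that is, a horizontal one. Uniqueness in the Cauchy problem gives $W=W_*-r^2/2$ in $S$, and the walls are flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By the two lemmas, $K(g)<K(0)$ for all small $g\ne0$.

(a) We may assume $\e\le1$. Fix a small $\gamma>0$ such that $\norm{W_g-W}_\infty+\norm{v_g}_\infty\le\e/4$ for $|g|\le\gamma$. Along the line $G=(R+g,g)$, \eqref{Darcy} gives
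\[
m(g):=(1,1)\cdot J=(R+g)K(g)+f(g).
\]
For all large $R$ we have $m(0)>m(\pm\gamma)$. Being analytic, $m$ then has a strict local maximum at some $g_*\in(-\gamma,\gamma)$. Let $u_*=u_{R+g_*,g_*}$.

We take the lattice $\cL=\frac1j\Z\times\Z$ with a large integer $j$, and check that $u_*$ is nondegenerate. Expand a periodic solution of \eqref{lin} in a Fourier series in $x_1$. If $(2\pi j)^2>\norm{\nb u_*}_\infty$, the nonzero modes vanish by the energy identity. For the zero mode, $(w_2,w_3)$ solves the planar system linearized at the small field $v_{g_*}$, so it vanishes. Then $-\De w_1+v_{g_*}\cdot\nb w_1=0$, and $w_1=0$.

By Lemma \ref{cell}, the family $u_G$ coincides with \eqref{family}. Apply Theorem \ref{th2} with $a=(1,-1)$ and $n=(1,1)$. We get a solution with $\norm{u-u_*}_\infty\le\e/4$ which has period $a$ and is not $\cL$-periodic. It must depend on $x_1$. The stated bounds hold for large $R$.

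(b) Since $K$ is analytic with a strict maximum at $0$, we have $K'(g)<0$ for small $g>0$, and $K''(g)/K'(g)\to+\infty$ as $g\downarrow0$. For $\lambda\in(1,2)$, let
\[
m(t)=(\lambda,1)\cdot J(R+\lambda t,g+t)=\lambda(R+\lambda t)K(g+t)+f(g+t).
\]
Then $m'(0)=0$ exactly when
\[
R=R(\lambda):=-\frac{\lambda^2K(g)+f'(g)}{\lambda K'(g)}.
\]
In that case
\[
m''(0)=2\lambda^2K'+f''-(\lambda^2K+f')\frac{K''}{K'}.
\]
Fix $g>0$ so small that this is negative for all $\lambda\in(1,2)$.

For $\cL=\Z^2$, the small solution $u_{0,g}$ is nondegenerate. By the analytic Fredholm theorem, so is $u_{R,g}$ for all $R$ outside a discrete set. As $R(\lambda)$ is continuous and not constant, there is a rational $\lambda$ for which $u_{R(\lambda),g}$ is nondegenerate. Theorem \ref{th2} with $n=(\lambda,1)$ shows that \eqref{L} fails in $\Om$.

Now fix a small $t_0>0$ such that the solutions $u_{R+\lambda t,g+t}$, $|t|\le t_0$, are nondegenerate and $m(\pm t_0)<m(0)$. A nearby slab is the image of $\Om$ under a diffeomorphism $H$ which commutes with $\Z^2$ and is $C^2$ close to the identity. The Piola transform
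\begin{equation}\label{Piola}
w\mapsto\Big(\frac{DH\,w}{\det DH}\Big)\circ H^{-1}
\end{equation}
identifies the spaces of solenoidal $H^1_0$ fields. It changes the coefficients of the weak formulation by uniformly small amounts.

By the implicit function theorem, the nearby slab has an analytic curve of nondegenerate cell solutions with the same driving forces. The corresponding function $\tilde m$ is uniformly close to $m$. It has an interior maximum, which is a strict local one by analyticity. Theorem \ref{th2} applies again.
\end{proof}

\section{Pipe}\label{S5}

In this section $\Om=\R\times\Sigma$. Until the proof of Theorem \ref{th3}, all functions live on $\Sigma$ and $\norm\cdot$ is the norm of $L^2(\Sigma)$. For $k\in\R$ and $\La\in\mathbb C$, put
\[
\De_k=\De-k^2,\qquad A=\La W-\De_k.
\]
We call $\La$ an \emph{eigenvalue at $k$} if the system
\begin{equation}\label{E}
Av+\nb q=0,\qquad AU+\La\,v\cdot\nb W=G,\qquad U+\div v=0,\qquad\nb G=k^2\nb q
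\end{equation}
has a solution with $(U,v)\ne0$ and $U=v=0$ on $\pd\Sigma$. Here $v$ has two components and $U,q,G$ are scalars. Such solutions are smooth on $\overline\Sigma$.

If $e^{ikx_1}(w_1,v,q)$ solves \eqref{lin} with $u=P_R$, then \eqref{E} holds with
\begin{equation}\label{dict}
\La=ikR,\qquad U=ikw_1,\qquad G=k^2q.
\end{equation}
The point is to treat $\La$ and $k$ as independent parameters.

Let $\nu$ be the inner normal, $s$ the arclength on $\pd\Sigma$, and $\tau=\pd_\nu W>0$. In the next three lemmas $\Re\La\ge0$ and $|\La|\ge1$, and the constants in $\lec$ depend only on $\Sigma$. We write
\[
\de=|\La|^{-1/3},\qquad\rho=W+\de,\qquad\norm f_m=\sum_{j\le m}(1+|k|)^{m-j}\norm{\nb^jf}.
\]
We use the interpolation inequality $\norm f_1^2\lec\norm f\norm f_2$. We also use Hardy's inequality and the elliptic estimates with a parameter \cite{AV}:
\begin{align*}
\norm{f/W}&\lec\norm{\nb f},&\norm f_2&\lec\norm{\De_kf}&&\text{if }f=0\text{ on }\pd\Sigma,\\
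\norm{f/W}_1&\lec\norm f_2,&\norm f_4&\lec\norm{\De_k^2f}&&\text{if }f=\pd_\nu f=0\text{ on }\pd\Sigma.
\end{align*}
Note that $|\La\alpha+\beta|\ge(|\La|\alpha+\beta)/\sqrt2$ for $\alpha,\beta\ge0$.

\begin{lemma}\label{Airy}
If $f=0$ on $\pd\Sigma$, then $|\La|\norm{\rho f}+\de^{-1}\norm f_1+\norm f_2\lec\norm{Af}$.
\end{lemma}

\begin{proof}
Testing with $\bar f$ gives $|\La|\int W|f|^2+\norm f_1^2\lec\norm{Af}\norm f$. Since $\de^{-2}\le|\La|W+W^{-2}$, Hardy's inequality yields
\[
\de^{-2}\norm f+\de^{-1}\norm f_1\lec\norm{Af}.
\]
Testing with $W\bar f$ gives $|\La|\norm{Wf}^2\lec\norm{Af}\norm{Wf}+\norm f\norm f_1$, so that $|\La|\norm{Wf}\lec\norm{Af}$. Finally $\De_kf=\La Wf-Af$.
\end{proof}

\begin{lemma}\label{OS}
Let $\Phi$ be smooth with $\Phi=\pd_\nu\Phi=0$ on $\pd\Sigma$. Put $\om=\De_k\Phi$ and $f=\La^{-1}A\om$. If $|\La|$ is large, then
\[
\norm\Phi_1+\norm{\rho\om}+\de^2\norm\om_1\lec\norm f.
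\]
\end{lemma}

\begin{proof}
Let $Y=\norm{\rho\om}$. From $\norm\Phi_1^2\lec|\int\om\bar\Phi|$ and Hardy's inequality, $\norm\Phi_1\lec Y$. Also $\norm\Phi_2\lec Y/\de$.

We first estimate $\om$ on the boundary. The function $\eta=\Phi/W$ is smooth and vanishes on $\pd\Sigma$. We have $\om=W\De_k\eta+2\nb W\cdot\nb\eta-\eta$, so $\om=2\tau\pd_\nu\eta$ on $\pd\Sigma$. Testing $A\om=\La f$ with $\bar\eta$ gives
\[
\La\big(\norm{\nb\Phi}^2+k^2\norm\Phi^2\big)+\int\om\,\De_k\bar\eta+2\oint\tau|\pd_\nu\eta|^2=-\La\int f\bar\eta.
\]
By Rellich's identity,
\[
\Re\int\om\,\De_k\bar\eta=\int W|\De_k\eta|^2-\oint\tau|\pd_\nu\eta|^2+O(\norm\eta_1^2).
\]
Take real parts, and use $\norm\eta\lec Y$ and $\norm\eta_1\lec Y/\de$. We get
\begin{equation}\label{bdry}
\de^3\oint|\om|^2\lec\norm fY+\de Y^2.
\end{equation}

Next let $A\chi=\bar\om$ with $\chi=0$ on $\pd\Sigma$. By Lemma \ref{Airy}, $\norm\chi\lec\de^2\norm\om$ and $\oint|\nb\chi|^2\lec\norm\chi_1\norm\chi_2\lec\de\norm\om^2$. Green's formula reads $\norm\om^2=\La\int f\chi+\oint\om\,\pd_\nu\chi$. Hence
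\[
\de^2\norm\om^2\lec\norm f^2+\de^3\oint|\om|^2.
\]
The weight $\mu=W^2/\rho$ satisfies $\mu\le W$, $|\nb\mu|^2\lec\mu/\de$ and $\rho\le\mu+2\de$. Testing $A\om=\La f$ with $\mu\bar\om$ gives $\norm{\mu\om}^2\lec\norm f^2+\de^2\norm\om^2$. Together with \eqref{bdry},
\[
Y^2\lec\norm f^2+\norm fY+\de Y^2.
\]
So $Y\lec\norm f$ for small $\de$. Lastly, $\norm\om_2\lec\norm{\De_k^2\Phi}=|\La|\norm{W\om-f}\lec\de^{-3}\norm f$, and interpolation bounds $\norm\om_1$.
\end{proof}

\begin{lemma}\label{high}
There is $\La_0=\La_0(\Sigma)$ such that, at every $k\in\R$, all eigenvalues with $\Re\La\ge0$ satisfy $|\La|<\La_0$.
\end{lemma}

\begin{proof}
Consider a solution of \eqref{E} with $|\La|$ large.

\medskip\noindent\emph{Step 1. The velocity.}
Let $z=\La Wv$, so that $\De_kv=z+\nb q$. Let $Z$ be a smooth vector field tangent to $\pd\Sigma$. Then $Zv=0$ on $\pd\Sigma$, $|ZW|\lec W$, and
\[
AZv=-Z\nb q-\La(ZW)v-[\De,Z]v.
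\]
Lemma \ref{Airy} gives
\begin{equation}\label{vest}
\norm z+\norm v_2+\de^{-2}\norm v\lec\norm{\nb q},\qquad\norm{Zz}\lec\norm{\nb q}_1.
\end{equation}

\noindent\emph{Step 2. A corrected normal velocity.}
Fix a smooth vector field $B$ which on $\pd\Sigma$ is tangent, with tangential component $\tau_s/(2\tau)$. Put
\[
N=\nb W-WB,\qquad\Phi=\La N\cdot v,\qquad\om=\De_k\Phi,\qquad f=\La^{-1}A\om.
\]
On $\pd\Sigma$ we have $v=0$ and $\div v=0$, so $\Phi=\pd_\nu\Phi=0$. Take the divergence of the first equation in \eqref{E} and use the next two. Also take its scalar product with $N$. This gives
\begin{gather}
\De q-G=-2\La\,v\cdot\nb W=-2\Phi-2B\cdot z,\label{P}\\
W\Phi-\La^{-1}\om=-N\cdot\nb q-2\pd_iN\cdot\pd_iv-\De N\cdot v.\label{N}
\end{gather}
Apply $\De_k$ to \eqref{N}, and use $\De_k\nb q=\nb(\De q-G)$ and $\De_kv=z+\nb q$. We obtain
\[
f=\Phi-2WB\cdot\nb\Phi+2m_{ij}\pd_iz_j+f_0,\qquad m_{ij}=N_iB_j-\pd_iN_j,
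\]
where $\norm{f_0}\lec\norm{\nb q}_1$.

On $\pd\Sigma$ we have $\nu_im_{ij}=2\tau B_j-\nu_i\pd_i\pd_jW$. The tangential component of $\nu_i\pd_i\nb W$ is $\tau_s$. By the choice of $B$, the vector $(\nu_im_{ij})_j$ is therefore parallel to $N=\tau\nu$. Hence
\[
m_{ij}\pd_i=Z_j+N_jX
\]
with smooth vector fields $X,Z_1,Z_2$, the last two being tangent to $\pd\Sigma$. Since $N\cdot z=W\Phi$, \eqref{vest} gives
\begin{equation}\label{fest}
\norm f\lec\norm{\nb q}_1+\norm{W\Phi}_1+\norm\Phi.
\end{equation}
Testing $\De_k\Phi=\om$ with $W^2\bar\Phi$ and using Lemma \ref{OS},
\begin{equation}\label{West}
\norm{W\Phi}_1^2\lec\norm f\norm\Phi+\norm\Phi^2.
\end{equation}

\noindent\emph{Step 3. The pressure.}
On $\pd\Sigma$ we have $N\cdot\nb q=\tau\pd_\nu q$. Test $\De q-G$ with $\bar G$, and use $\nb G=k^2\nb q$ and $|\oint\alpha\bar G|\lec\norm\alpha_{H^1}\norm G+\norm\alpha\norm{\nb G}$. Then use the $H^2$ estimate for the Neumann problem. The result is
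\[
\norm{\nb q}_1+\norm G\lec\norm{\De q-G}+\norm{N\cdot\nb q}_1.
\]
By \eqref{vest}--\eqref{N} and Lemma \ref{OS}, the right side is at most a constant times
\[
\norm\Phi+\norm{\nb q}+\norm{W\Phi}_1+\de\norm f.
\]
With \eqref{fest}, \eqref{West} and Lemma \ref{OS}, we conclude for small $\de$ that
\begin{equation}\label{Garding}
\norm{\nb q}_1+\norm G+\norm\Phi_1\lec\norm{\nb q}+\norm\Phi.
\end{equation}

\noindent\emph{Step 4. The limit.}
Suppose there are eigenvalues with $\Re\La\ge0$ and $|\La|\to\infty$. If $\nb q=0$, then $v=U=0$. So we may normalize $\norm{\nb q}+\norm\Phi=1$ and $\int q=0$. By \eqref{Garding}, $k$ stays bounded. Along a subsequence $k$ converges, and $(q,G,\Phi)$ converges weakly in $H^2\times H^2\times H^1_0$. The normalization is preserved. By \eqref{vest}, $v\rightharpoonup0$ in $H^2$, so $z\rightharpoonup-\nb q$. Also $\La^{-1}\om\to0$. The limit satisfies $\nb G=k^2\nb q$ and
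\begin{equation}\label{limit}
\De q-G=-2\Phi+2B\cdot\nb q,\qquad N\cdot\nb q=-W\Phi.
\end{equation}

Thus $\pd_\nu q=0$ and $\De q\in H^1$, so $q\in H^3$. The field $\nb(W\Phi)$ then belongs to $H^1$. Its quotient by $W$ is in $L^2$, so its trace is zero. Hence on $\pd\Sigma$
\[
0=\pd_\nu(N\cdot\nb q)=\tau q_{\nu\nu}+\tfrac12\tau_sq_s.
\]
The trace of the first equation in \eqref{limit} is $q_{ss}+q_{\nu\nu}-G=\tau_sq_s/\tau$. Eliminating $q_{\nu\nu}$,
\begin{equation}\label{wall}
(\tau^{-3/2}q_s)_s=\tau^{-3/2}G,\qquad G_s=k^2q_s\qquad\text{on }\pd\Sigma.
\end{equation}
Testing with $\bar G$ gives $G=0$ on $\pd\Sigma$. Testing with $\bar q$ then gives $q_s=0$.

Since $\pd\Sigma$ is connected, we can subtract a constant so that $q\in H^2_0$ and $G=k^2q$. By \eqref{limit}, $\De_kq=2\nb\log W\cdot\nb q$. Test with $\bar q$, which Hardy's inequality permits:
\[
\norm{\nb q}^2+k^2\norm q^2=\int|q|^2\De\log W=-\int\Big(\frac1W+\frac{|\nb W|^2}{W^2}\Big)|q|^2.
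\]
So $q=0$ and $\Phi=0$, which contradicts the normalization.
\end{proof}

\begin{lemma}\label{finite}
There are only finitely many pairs $(k,\La)\in\R\times i\R$ such that $\La$ is an eigenvalue at $k$.
\end{lemma}

\begin{proof}
Consider the operator
\[
(U,v,q,c)\mapsto\big(-\De_kU-k^2q-c,\ \ -\De_kv+\nb q,\ \ U+\div v\big)
\]
from $(H^1_0)^3\times L^2_0\times\mathbb C$ to $(H^{-1})^3\times L^2$, where $L^2_0$ means mean zero. It is invertible at $k=0$. Indeed, the first component and the mean of the third determine $U$ and $c$, and a planar Stokes problem remains.

For $k\ne0$ the operator is a compact perturbation of this one. It is injective, as one sees by testing with $(\bar U,k^2\bar v)$. So its inverse exists and is analytic in $k\in\R$. Writing $G=k^2q+c$, we can put \eqref{E} in the form
\[
\big(I+\La\mathcal M(k)\big)(U,v)=0,
\]
where $\mathcal M(k)$ is an analytic family of real compact operators on $(L^2)^3$.

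The same test applied to \eqref{E} shows that $|k|^3\lec|\La|$ for eigenvalues with $\Re\La\ge0$. By Lemma \ref{high}, there are no such eigenvalues when $|k|$ is large.

Let $\mathcal K$ be the set of $k$ at which both $\La$ and $-\La$ are eigenvalues for some $\La\in\mathbb C$. One of the two has nonnegative real part. So $|\La|<\La_0$, and $\mathcal K$ is bounded.

Given $k_*\in\R$, choose a circle about $0$ of radius less than $1/\La_0$ which misses the spectrum of $\mathcal M(k_*)$. For $k$ near $k_*$, let $\mu_1(k),\dots,\mu_l(k)$ be the eigenvalues of $\mathcal M(k)$ outside this circle, with multiplicity. The symmetric function $\prod_{i,j}(\mu_i+\mu_j)$ is analytic in $k$, and it vanishes exactly on $\mathcal K$.

It follows that $\mathcal K$ is closed, and that its accumulation points form an open and closed subset of $\R$. Being bounded, $\mathcal K$ is finite. If $\La\in i\R$ is an eigenvalue at $k$, then so is $\bar\La=-\La$. Thus $k\in\mathcal K$ and $|\La|<\La_0$, which leaves finitely many pairs.
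\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\mathcal E$ consist of the numbers $\La/(ik)$, for the pairs in Lemma \ref{finite} with $k\ne0$. Let $\cV$ be the space of solenoidal fields in $H^1_0(\Om)$. Define $L:\cV\to\cV'$ by
\[
Lw=-\De w+(P_R\cdot\nb)w+(w\cdot\nb)P_R.
\]
We first show that $L$ is invertible for $R\notin\mathcal E$.

After Fourier transform in $x_1$, it acts as $L_k:\cV_k\to\cV_k'$, where
\[
\cV_k=\Big\{(w_1,v)\in H^1_0(\Sigma)^3:\ ikw_1+\div v=0,\ \int_\Sigma w_1=0\Big\}
\]
carries the norm $\norm\cdot_1$. Each $L_k$ is a compact perturbation of a coercive operator, and $L_k$ is uniformly coercive for large $|k|$. For $k\ne0$ it is injective by \eqref{dict}. For $k=0$ it is injective too, because the planar Stokes system gives $v=0$, and then $w_1=0$.

The inverses are uniformly bounded. Otherwise there are $k_j\to k$ and unit vectors $w^j\in\cV_{k_j}$ with $L_{k_j}w^j\to0$. By G\aa rding's inequality a subsequence has a nonzero weak limit $w\in\cV_k$. Using the Bogovskii map on $\Sigma$, every element of $\cV_k$ is a strong limit of elements of $\cV_{k_j}$. Hence $L_kw=0$, a contradiction. By Plancherel's theorem $L$ is invertible.

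(a) Let $P_{R'}$ have the same flux as $u$. Put $w=u-P_{R'}$ and $P=P_{R'}-P_R$. Then $\norm w_\infty+\norm P_\infty\le C\e$, and $w$ solves $\tilde Lw=0$ up to a gradient, where
\[
\tilde L\varphi=L\varphi+((w+P)\cdot\nb)\varphi+(\varphi\cdot\nb)P.
\]
For small $\e$, $\tilde L:\cV\to\cV'$ is invertible. By Lemma \ref{local}, $w$ is bounded in $H^1$ on unit segments of the pipe.

Since $w$ has zero flux, a cutoff and the Bogovskii map give $w^T\in\cV$ which equals $w$ for $|x_1|<T$ and vanishes for $|x_1|>T+1$. It obeys the same local bounds. Truncate a test function $\varphi\in\cV$ in the same way at $T-1$. Then
\[
|\langle\tilde Lw^T,\varphi\rangle|=|\langle\tilde Lw^T,\varphi-\varphi^{T-1}\rangle|\le C\norm\varphi_{H^1},
\]
with $C$ independent of $T$, because only the region $T-1<|x_1|<T+1$ contributes. So $w^T$ is bounded in $\cV$. Hence $w\in\cV$ and $\tilde Lw=0$, which gives $w=0$.

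(b) Look for $u$ as the Piola transform \eqref{Piola} of $P_R+w$ with $w\in\cV$. The weak form of \eqref{SNS} becomes
\[
Lw+(w\cdot\nb)w+\mathcal R_H(w)=0\quad\text{in }\cV'.
\]
Here $\mathcal R_H:\cV\to\cV'$ is a polynomial of degree two whose coefficients are $O(\norm{H-\mathrm{id}}_{C^2})$. For small $\e$ the contraction principle gives a solution.
\end{proof}

\end{document}
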